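# A short proof of the slope and solvability thresholds for Monge–Ampère equations at flat boundary pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie recently found the exponents at which solutions of three Monge–Ampère equations acquire infinite slope, or cease to exist, at a $d$-dimensional flat boundary piece. We give a short proof of his theorems in full generality, including the critical exponents. The negative results follow from the subgradient inequality on a box. The positive results follow from one comparison with a paraboloid. No blow-up, Pogorelov-type barrier or subcritical comparison principle is needed.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a bounded convex domain, $n\ge2$, $0\le d\le n-1$, and $M>0$. For a convex $u\in C(\overline\Omega)$, let $\mu_u(E)=|\partial u(E)|$ be its Monge–Ampère measure in $\Omega$. We write $\mu_u\le f$ for $\mu_u\le f\,dx$, and similarly for $\ge$ and $=$. The symbol $\asymp$ means that two quantities are comparable up to positive constant factors.

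The function $u$ has *finite slope* at $x_0\in\partial\Omega$ if it has a subgradient there, and *infinite slope* otherwise. A *$d$-dimensional flat boundary piece* is a set $F=\partial\Omega\cap L$, where $L$ is a $d$-dimensional affine subspace and the interior $F^\circ$ of $F$ in $L$ is nonempty. Convex cones are closed and may have any apex. The *ridge* of a cone is the largest affine subspace through the apex that the cone contains.

The following two theorems are due to Nie [8].

**Theorem A.** *Let $F=\partial\Omega\cap L$ be a $d$-dimensional flat boundary piece, and let $u\in C(\overline\Omega)$ be convex. Consider these conditions in $\Omega$:*

- (a) $\mu_u\ge M\operatorname{dist}(\cdot,L)^\alpha$;
- (b) $\mu_u\ge M\operatorname{dist}(\cdot,\partial\Omega)^\alpha$;
- (c) $u<0$ *and* $\mu_u\ge M(-u)^\alpha$.

1. *If $\alpha\le 2d-n$, $u|_F=0$, and one of* (a), (b), (c) *holds, then $u$ has infinite slope at every point of $F^\circ$.*
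2. *If $\alpha\le 2d-2n$, then neither* (a) *nor* (b) *can hold.*

**Theorem B.** *Suppose that $\Omega$ lies in a convex cone $\Gamma$ whose ridge $L$ has dimension $d$ and contains a point $x_0\in\partial\Omega$.*

1. *Let $\alpha>2d-n$, and let $u\in C(\overline\Omega)$ be convex with $u|_{\partial\Omega}=0$. Suppose that in $\Omega$ either $\mu_u\le M\operatorname{dist}(\cdot,L)^\alpha$, or $u<0$ and $\mu_u\le M(-u)^\alpha$. Then $u$ has finite slope at $x_0$.*
2. *Let $\alpha>2d-2n$, and let $g$ be measurable with $0\le g\le M\operatorname{dist}(\cdot,L)^\alpha$. Then there is a unique convex $u\in C(\overline\Omega)$ with $\mu_u=g$ and $u|_{\partial\Omega}=0$.*

### Previous work

The case $\alpha=0$ of A(1) contains Caffarelli's bound on the dimension of a flat piece of a subsolution [1], of which Mooney [7] gave a short proof. The slope statements for $n=2$ are due to Nie and Seppi [9]. For $d=n-1$, Le [5] and Gu [2] proved quantitative estimates, including sharp logarithmic rates, which we do not pursue. Le [6] solved the Dirichlet problem when $\int_\Omega g\operatorname{dist}(\cdot,\partial\Omega)<\infty$, which covers B(2) for $d=n-1$.

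The only proof of the full theorems that I know is the one in [8]. It treats the four parts independently.

### What is new

The contribution of this paper is a simpler proof.

| Part | Proof in [8] | Proof here |
|---|---|---|
| A(1) | Anisotropic blow-up, convergence and structure of the limit, weak continuity of $\mu_u$ | One inclusion for the gradient image of a box |
| A(2) | Difference quotients | The same argument, as the first step of Lemma 1 |
| B(1) | A Pogorelov-type barrier checked by Schur complements, and the subcritical comparison principle | Lemma 2 |
| B(2) | A second barrier, truncation, and Alexandrov's maximum principle on level sets | Lemma 2 and truncation |

The main new step is Lemma 2. Instead of constructing a subsolution, we touch $u$ from below by a function of one variable. The contact point selects a section of $u$ on which the right-hand side is constant up to a bounded factor, and on that section a paraboloid suffices. The resulting estimate gives both thresholds. Its uniformity also reduces the equation with right-hand side $(-u)^\alpha$ to a scalar inequality.

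Some ingredients are borrowed. Lemma 1(i) and its proof are Nie's [8, §4], specialized to a box. The fact that the boundary of a convex set is null is used in [8, §3.1] for the blow-up limit when $d=0$. Gu [2] also compares upper and lower bounds for the mass of a small set near a facet. Comparison with a paraboloid on a section is classical, and the reduction to $\alpha<n$ in B(1) appears in [5, 8].

### Standard facts used

Theorem A needs only the definition of $\mu_u$. Theorem B(1) uses (C) below, and Theorem B(2) uses all three facts. Here $D$ is a bounded convex domain.

- **(C) Comparison** [3, Theorem 1.4.6]. If $v,w\in C(\overline D)$ are convex, $\mu_v\le\mu_w$ in $D$, and $v\ge w$ on $\partial D$, then $v\ge w$ in $D$.
- **(E) Existence** [4]. Every finite Borel measure on $D$ equals $\mu_v$ for some convex $v\in C(\overline D)$ with $v|_{\partial D}=0$.
- **(S) Stability** [3, Lemma 1.2.3]. If convex functions $v_j$ converge locally uniformly to $v$ in $D$, then $\mu_{v_j}\to\mu_v$ weakly.

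We put $k=n-d$ and write $x=(y,z)\in\mathbb R^d\times\mathbb R^k$. When $d=0$, the first factor is simply absent. An invertible affine change of coordinates multiplies $\mu_u$ and $dx$ by constants and changes distances by bounded factors. It therefore affects the hypotheses only through $M$.

## 2. Proof of Theorem A

For $0<t\le1$, put
$$
Q_t=[-2,2]^d\times[0,3t]^k,\qquad E_t=[-1,1]^d\times[t,2t]^k .
$$

**Lemma 1.** *Let $u\in C(Q_1)$ be convex. Then, as $t\to0$:*

- (i) $\mu_u(E_t)=o(t^{-k})$;
- (ii) *if $|u|\le Ct$ on $Q_t$ for all $t\in(0,1]$, then $\mu_u(E_t)=o(t^{d})$.*

*Proof.* Let $(y,z)\in E_t$ and $(a,b)\in\partial u(y,z)$, so that
$$
u(y',z')-u(y,z)\ \ge\ a\cdot(y'-y)+b\cdot(z'-z)\qquad\text{for all }(y',z')\in Q_1. \tag{1}
$$
Apply (1) at the points obtained by changing one coordinate of $y$ by $\pm1$, or one coordinate of $z$ by $\pm t$. These points lie in $Q_t$. Since $u$ is bounded and uniformly continuous, we get $|a|=O(1)$ and $t|b|=o(1)$, uniformly on $\partial u(E_t)$. This proves (i).

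Under the hypothesis of (ii), the same points give $|a|\le Rt$ and $|b|\le R$, with $R$ independent of $t$. For $s\ge0$, consider the compact convex sets
$$
P_s=\{p\in\mathbb R^k:\ |p|\le R,\ \ u(y',z')\ge p\cdot z'-s\ \text{ for all }(y',z')\in Q_1\}.
$$
They decrease to $P_0$ as $s\downarrow0$.

The terms $u(y,z)$, $a\cdot(y'-y)$ and $b\cdot z$ in (1) are all $O(t)$. Hence $b\in P_{C't}$ for a fixed constant $C'$.

On the other hand, $u(y,0)=0$, so (1) at the point $(y,0)$ gives $b\cdot z\ge u(y,z)$. Since $z\neq0$, it follows that $b+\varepsilon z\notin P_0$ for every $\varepsilon>0$. Hence $b\notin\operatorname{int}P_0$. We have shown that
$$
\partial u(E_t)\ \subset\ \{|a|\le Rt\}\times\big(P_{C't}\setminus\operatorname{int}P_0\big).
$$
The first factor has volume $O(t^d)$. The volume of the second tends to $|\partial P_0|$, which is zero because $P_0$ is convex. ∎

*Proof of Theorem A.* Take any point of $F^\circ$ as the origin. Choose a basis $e_1,\dots,e_d$ of $L$ so short that the convex hull of the $\pm e_i$ lies in $F$. Complete it to a basis of $\mathbb R^n$ with vectors $e_{d+1},\dots,e_n\in\Omega$. In these coordinates, $\overline\Omega$ contains $[-\frac1n,\frac1n]^d\times[0,\frac1n]^k$ by convexity. After a dilation, we therefore have
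$$
L=\{z=0\},\qquad Q_1\subset\overline\Omega,\qquad Q_1\cap L\subset F .
$$
For $x=(y,z)\in E_t$, the ball of radius $t$ about $x$ lies in $Q_1$, and $(y,0)\in\partial\Omega$. So both $\operatorname{dist}(x,\partial\Omega)$ and $\operatorname{dist}(x,L)$ are comparable to $t$. Each of (a) and (b) thus gives, for some $c>0$,
$$
\mu_u(E_t)\ge c\,t^{\alpha+k}\qquad(0<t\le1). \tag{2}
$$

*Part (2).* Here $\alpha+k\le-k$, so (2) contradicts Lemma 1(i).

*Part (1).* Suppose that $u$ has a subgradient $(a_0,b_0)$ at the origin. Since $u=0$ on $Q_1\cap L$, we have $a_0=0$. Convexity then gives
$$
b_0\cdot z\ \le\ u(y,z)\ \le\ t\,u(y,z/t)\qquad\text{on }Q_t .
$$
Hence $|u|\le Ct$ on $Q_t$. In case (c) we also have $\max_{E_1}u<0$, so the same inequalities give $-u\asymp t$ on $E_t$. Thus (2) holds in all three cases. Since $\alpha+k\le d$, this contradicts Lemma 1(ii). ∎

## 3. Proof of Theorem B

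Put
$$
\beta=\frac{\alpha+2k}{n}.
$$
The condition $\alpha>2d-2n$ means $\beta>0$, and the condition $\alpha>2d-n$ means $\beta>1$. For $\beta>0$, define
$$
\psi(s)=\int_0^1\min(s,r)\,r^{\beta-2}\,dr\qquad(0\le s\le1).
$$
This function is continuous and increasing, with $\psi(0)=0$ and $\psi''(s)=-s^{\beta-2}$ for $s>0$. If $\beta>1$, then $\psi(s)\le s/(\beta-1)$.

**Lemma 2.** *Let $\beta>0$. Suppose that $|y|\le1$ and $|z|\le\ell\le1$ on $\Omega$, where $\ell$ is an affine function. Let $u\in C(\overline\Omega)$ be convex, with $u\ge0$ on $\partial\Omega$ and $\mu_u\le M\ell^\alpha$ in $\{u<0\}$. Then*
$$
-u\le C M^{1/n}\,\psi(\ell).
$$
*In particular, $-u\le CM^{1/n}\ell$ if $\beta>1$. The constants depend only on $n$, $d$ and $\alpha$.*

*Proof.* The affine function $\ell$ is nonnegative and not identically zero on the open set $\Omega$, so it is positive there.

Fix $\varepsilon>0$ with $\min u<-\varepsilon$. If there is no such $\varepsilon$, there is nothing to prove. On the compact set $\{u\le-\varepsilon\}\subset\Omega$, the ratio $(-u-\varepsilon)/\psi(\ell)$ attains its maximum $K>0$ at some point $\bar x$. Thus
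$$
u+\varepsilon+K\psi(\ell)\ge0\ \text{ on }\overline\Omega,\quad\text{with equality at }\bar x. \tag{3}
$$
It suffices to prove $K\le CM^{1/n}$ and then let $\varepsilon\to0$.

Let $t=\ell(\bar x)$, and let $T$ be the tangent line to $\psi$ at $t$. By Taylor's formula,
$$
T(s)-\psi(s)=t^\beta\int_1^{s/t}\Big(\frac st-r\Big)r^{\beta-2}\,dr\ \ge\ c\,t^\beta\qquad\text{for }s\in[0,1]\setminus(t/2,2t). \tag{4}
$$
Here $c=c(\beta)>0$, because the integral is a strictly convex function of $s/t$ with minimum $0$ at $s/t=1$. Since $T$ is nondecreasing, we also have $T\ge T(0)\ge ct^\beta$ on $[0,1]$.

Set
$$
w=u+\varepsilon+K\,T(\ell),\qquad h=cKt^\beta,\qquad S=\{w<h\}.
$$
Then $w$ is convex, $\mu_w=\mu_u$, and $w(\bar x)=0$. We have $w\ge h$ wherever $u\ge0$, and in particular on $\partial\Omega$. By (3) and (4), we also have $w\ge h$ wherever $\ell\notin(t/2,2t)$.

So $S$ is a convex open subset of $\Omega$ containing $\bar x$, with $w=h$ on $\partial S$. In $S$ we have $u<0$ and $t/2<\ell<2t$, and hence
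$$
|z|\le 2t,\qquad \mu_w\le 2^{|\alpha|}Mt^\alpha .
$$
The paraboloid
$$
q=\frac h6\Big(1+|y|^2+\frac{|z|^2}{t^2}\Big)
$$
satisfies $0<q\le h$ on $\overline S$, and
$$
\det D^2q=(h/3)^n\,t^{-2k}=(cK/3)^n\,t^\alpha .
$$
If $(cK/3)^n\ge2^{|\alpha|}M$, then (C) gives $w\ge q>0$ in $S$, contradicting $w(\bar x)=0$. Therefore $K\le CM^{1/n}$. ∎

*Proof of Theorem B.* Choose orthonormal coordinates with $x_0=0$ and $L=\{z=0\}$. Then $\Gamma=\mathbb R^d\times\Gamma_0$, where $\Gamma_0$ is a closed convex cone containing no line. Hence there is a linear function $\ell=\xi\cdot z$ with $|z|\le\ell\le|\xi||z|$ on $\Gamma$.

After a dilation, $|y|\le1$ and $\ell\le\frac12$ on $\Omega$. After changing $M$, we may replace $\operatorname{dist}(\cdot,L)=|z|$ by $\ell$ in the hypotheses.

*Part (1).* Here $\beta>1$. It suffices to show that $u\ge-C\ell$ for some $C$, since $-C\nabla\ell$ is then a subgradient at $0$. If $\mu_u\le M\ell^\alpha$, this is Lemma 2. So suppose that $u<0$ and $\mu_u\le M(-u)^\alpha$.

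If $\alpha\le0$, then $\mu_{u+\ell}=\mu_u\le M\ell^\alpha$ in $\{u+\ell<0\}$. Lemma 2, applied to $u+\ell$, gives the claim.

If $\alpha>0$, we may assume $\alpha<n$. Indeed, $u$ is bounded, so after changing $M$ we can replace $\alpha$ by $\min(\alpha,n-1)$, which still exceeds $2d-n$. For $0<\delta\le\frac12$, let
$$
N_\delta=\max_{\overline\Omega}\frac{-u}{\ell+\delta}\in(0,\infty).
$$
Then $\mu_u\le MN_\delta^\alpha(\ell+\delta)^\alpha$. Lemma 2, with the affine function $\ell+\delta$, gives
$$
N_\delta\le C\,M^{1/n}N_\delta^{\alpha/n}.
$$
Since $\alpha<n$, this bounds $N_\delta$ independently of $\delta$. Letting $\delta\to0$ gives the claim.

*Part (2).* Here $\beta>0$. Uniqueness follows from (C).

For existence, note that $g$ is bounded on the convex set $\Omega_j=\Omega\cap\{\ell>1/j\}$, and that these open sets increase to $\Omega$. By (E), there are convex $u_j\in C(\overline\Omega)$ with $\mu_{u_j}=g\mathbf 1_{\Omega_j}$ and $u_j|_{\partial\Omega}=0$. Lemma 2 gives $-C\psi(\ell)\le u_j\le0$, with $C$ independent of $j$. So for $i\ge j$,
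$$
|u_i-u_j|\le C\psi(1/j)\qquad\text{on }\overline\Omega\setminus\Omega_j .
$$
In $\Omega_j$ the two functions have the same Monge–Ampère measure, so by (C) this bound holds there too.

Since $\psi(1/j)\to0$, the sequence $u_j$ converges uniformly on $\overline\Omega$. Its limit $u$ is convex, continuous and zero on $\partial\Omega$, and $\mu_u=g$ by (S). ∎

## 4. The sharp thresholds

The two theorems combine to give the remaining main result of [8].

**Corollary C.** *Suppose that $\Omega$ lies in a convex cone with $d$-dimensional ridge $L$, and that $F=\partial\Omega\cap L$ has nonempty interior in $L$.*

1. *A convex $u\in C(\overline\Omega)$ with $\mu_u\asymp\operatorname{dist}(\cdot,L)^\alpha$ and $u|_{\partial\Omega}=0$ exists if and only if $\alpha>2d-2n$. Such a $u$ has finite slope on $F$ if and only if $\alpha>2d-n$.*
2. *A nonzero convex $u\in C(\overline\Omega)$ with $\mu_u\asymp(-u)^\alpha$ and $u|_{\partial\Omega}=0$ has finite slope on $F$ if and only if $\alpha>2d-n$.*

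*Proof.* The existence statement is A(2) together with B(2). The slope statements are A(1) together with B(1), since a nonzero convex function vanishing on $\partial\Omega$ is negative in $\Omega$. ∎

If $\Omega$ is a polytope, its tangent cone along a face has the affine hull of that face as its ridge. So a nonzero solution of $\det D^2u=(-u)^\alpha$ with zero boundary values has finite slope exactly on the faces of dimension less than $(n+\alpha)/2$.
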